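\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Var}{\mathop{\mathrm{Var}}}
\newcommand{\Cov}{\mathop{\mathrm{Cov}}}
\newcommand{\kl}{\underline{\kappa}_n}
\newcommand{\ku}{\overline{\kappa}_n}
\newcommand{\ks}{\kappa_n^\ast}
\newcommand{\kh}{\widehat\kappa_n}
\newcommand{\kt}{\widetilde\kappa_n}

\begin{document}

\title{Limit laws for maximum likelihood estimators based on block maxima under a first order condition only}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the fluctuations of the maximum likelihood estimator in the block maxima method for every extreme value index $\gamma_0>-1$, without any second order or bias condition. The results cover disjoint and sliding blocks of a mixing time series. The estimator behaves like a Gaussian estimator, centered at a deterministic penultimate parameter, whose endpoint is moved just enough to cover the data. In the non-regular range $-1<\gamma_0<-1/2$, it is always asymptotically normal. This is false for every $\gamma_0\geq -1/2$. In the regular range $\gamma_0>-1/2$, the fitted endpoint can stick to the largest or the smallest block maximum, and the estimator of the index then has an extreme value limit law itself, at a slower rate. For Gaussian observations, the transition occurs when the number of blocks passes the cube of the block length.
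\end{abstract}

\section{Introduction and results}
Fitting a generalized extreme value (GEV) distribution to block maxima by maximum likelihood is one of the basic procedures of extreme value statistics. Its justification is the first order extreme value condition, for which we refer to de Haan and Ferreira \cite{dHF06}. Dombry \cite{D15} showed that this condition, with index $\gamma_0>-1$ and blocks longer than the logarithm of their number, is enough for a consistent maximum likelihood estimator (MLE) to exist. We ask what the same hypotheses imply about its distribution.

For exact GEV samples, Smith \cite{S85} found that the MLE is regular when $\gamma_0>-1/2$ and that the endpoint is estimated at a faster rate when $-1<\gamma_0\leq -1/2$; see also B\"ucher and Segers \cite{BS17} and Zhang and Shaby \cite{ZS22}. For genuine block maxima and $\gamma_0>-1/2$, asymptotic normality is due to Dombry and Ferreira \cite{DF19} for independent data, and to Carl {\it et al.} \cite{CPR25} for disjoint blocks of a time series. B\"ucher and Segers \cite{BS18a,BS18b} treat the two parameter Fr\'echet likelihood for disjoint and sliding blocks, and B\"ucher and Zanger \cite{BZ23} treat probability weighted moments for sliding blocks. For peaks over threshold, Drees {\it et al.} \cite{DFdH04} and Zhou \cite{Z10} cover the ranges $\gamma_0>-1/2$ and $-1<\gamma_0\leq -1/2$ respectively.

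All these results for block maxima assume that the error of the GEV approximation is at most of order $n^{-1/2}$, where $n$ is the number of blocks. This is a severe restriction. For Gaussian data and blocks of length $m$, it allows only $O((\log m)^2)$ blocks. For time series it is hard to verify, and in applications the block length is often imposed by the calendar (see Belzile and Davison \cite{BD26}). The theory of misspecified models (White \cite{W82}) suggests that dropping the restriction should only shift the center of the normal law. We show that this is always right in the non-regular range $\gamma_0<-1/2$, that it can fail for every other value of $\gamma_0$, and we find what happens instead. The analogous question of universal asymptotic normality for Hill's estimator was studied by Cs\"org\H{o} and Viharos \cite{CV95}.

Let $G_\gamma$ be the law with distribution function $F_\gamma(x)=\exp(-(1+\gamma x)^{-1/\gamma})$, $1+\gamma x>0$. Let $(X_i)_{i\geq 1}$ be a strictly stationary sequence with marginal distribution function $F$ and $\beta$-mixing coefficients $\beta_X(l)$, and put $M_j=\max(X_1,\ldots,X_j)$. The block length is $m=m(n)$ and limits are taken as $n\to\infty$. Our standing assumption is the following.
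\begin{itemize}
\item[(H)] $F$ is in the domain of attraction of $G_{\gamma_0}$ with $\gamma_0>-1$. The sequence has an extremal index $\vartheta>0$, that is, $\bbP[M_j\leq u_j]\to e^{-\vartheta\tau}$ whenever $j(1-F(u_j))\to\tau\in(0,\infty)$. There are integers $l=l(n)\geq 1$ such that
\[
\frac{m}{l\log n}\to\infty\quad\mbox{and}\quad n^3\beta_X(l)\to 0.
\]
\end{itemize}
For independent and identically distributed (i.i.d.) data we take $\vartheta=l=1$, and (H) is exactly the hypothesis of the consistency theorem in \cite{D15}. Under geometric mixing, the last condition holds as soon as $m/(\log n)^2\to\infty$.

Put $V(t)=F^\leftarrow(e^{-1/(\vartheta t)})$. The first order condition means that
\[
\lim_{t\to\infty}\frac{V(tx)-V(t)}{a(t)}=\frac{x^{\gamma_0}-1}{\gamma_0},\quad x>0,
\]
for a function $a$ which is regularly varying with index $\gamma_0$. We choose $a=\gamma_0V$ if $\gamma_0>0$ and $a=-\gamma_0(V(\infty)-V)$ if $\gamma_0<0$, and we set
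\[
y(t)=\frac{V(mt)-V(m)}{a(m)},\qquad Y_i=\frac{\max(X_i,\ldots,X_{i+m-1})-V(m)}{a(m)}.
\]
The sample of \emph{disjoint} block maxima corresponds to $i=1,m+1,\ldots,(n-1)m+1$, and that of \emph{sliding} block maxima to $i=1,2,\ldots,nm$. In either case, $\bbP_n$ is the empirical distribution of the $Y_i$, and $Y_{\min}$, $Y_{\max}$ are the smallest and the largest of them. Unless we say otherwise, the results hold for both schemes.

Let $\ell_\theta$ be the log-density of the GEV distribution $F_\gamma((x-\mu)/\sigma)$, where $\theta=(\gamma,\mu,\sigma)$. As in \cite{D15}, a MLE is a local maximizer of $L_n(\theta)=\bbP_n[\ell_\theta]$ at which $L_n$ is finite. By equivariance, if $\widehat\theta_n=(\widehat\gamma_n,\widehat\mu_n,\widehat\sigma_n)$ is a MLE, then the estimate computed from the raw maxima is $(\widehat\gamma_n,V(m)+a(m)\widehat\mu_n,a(m)\widehat\sigma_n)$. We call $\widehat\theta_n$ a \emph{consistent MLE} if it is a MLE with probability tending to one and converges in probability to $\theta_0=(\gamma_0,0,1)$.

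The support of a GEV distribution with $\theta$ close to $\theta_0$ is described by
\[
\kappa=\frac{\gamma}{\sigma-\gamma\mu},
\]
the density being positive exactly when $1+\kappa x>0$. Thus, when $Y_{\min}<0<Y_{\max}$, the log-likelihood is finite if and only if
\[
\kl<\kappa<\ku,\quad\mbox{where}\quad \kl=-1/Y_{\max},\quad \ku=-1/Y_{\min}.
\]
The values $\kl$ and $\ku$ put the endpoint at $Y_{\max}$ and at $Y_{\min}$ respectively.

We now define the centering. The expectation $\bbE[\ell_\theta(Y_1)]$ is of no use, since it can equal $-\infty$ because of events that a sample of size $n$ never sees. We therefore truncate. Let $r=r(n)\to\infty$ with $r\leq\log n$. Any such sequence will do if $\gamma_0>-1/2$; otherwise it must grow slowly enough for \eqref{eq:r} below to hold. Put
\[
y_-=y\Big(\frac{5}{4\log n}\Big),\quad y_+=y\Big(\frac nr\Big),\quad
k_-=\frac{-1}{y\big(\frac{9n}{8r}\big)},\quad k_+=\frac{-1}{y\big(\frac{10}{9\log n}\big)}.
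\]
Let $x^\circ$ be the point of $[y_-,y_+]$ closest to $x$, and let $\Lambda_n(\theta)=\bbE[\ell_\theta(Y_1^\circ)]$. By Proposition~\ref{prop:trunc} below, $\Lambda_n$ has near $\theta_0$ a unique maximizer $\theta_n^\ast$ subject to $\kappa\in[k_-,k_+]$, and $\theta_n^\ast\to\theta_0$. We call $\theta_n^\ast$ the \emph{penultimate parameter}. Maximizing with $\kappa$ held fixed gives a deterministic curve $\theta_n(\kappa)$ through $\theta_n^\ast$. Its derivative converges to a vector $v$ whose first coordinate is $\chi(\gamma_0)$, where
\[
\chi(x)=\frac{6}{\pi^2}\,\Gamma(2+x)\sum_{k\geq 1}\frac{1}{k(k+x)}>0,\quad x>-1.
\]
We write $\ks$ and $\kh$ for the values of $\kappa$ at $\theta_n^\ast$ and $\widehat\theta_n$. Finally, let
\[
e_n=\exp(-\sqrt{\log n}),\qquad B_n=\{\ks\geq\ku-e_n\}.
\]
On $B_n$, the smallest block maximum lies below, or very close to, the lower endpoint of the penultimate distribution. Here is our main result.

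\begin{theorem}\label{theo1}
Assume (H). Consistent MLEs exist, and each of them satisfies the following.
\begin{enumerate}
\item Outside $B_n$,
\begin{align}
\kh&=\max\Big(\ks+\frac{N_n}{\sqrt n},\ \kl\Big)+o_P(n^{-1/2}),\label{eq:main1}\\
\widehat\theta_n&=\theta_n(\kh)+\frac{W_n}{\sqrt n}+o_P(n^{-1/2}).\label{eq:main2}
\end{align}
Here $(N_n,W_n)$ converges in law to a centered Gaussian vector $(N,W)$ and is asymptotically independent of $Y_{\max}$. One has $N=0$ if and only if $\gamma_0\leq -1/2$.
\item On $B_n$, $\kh=\ku+O_P(e_n)$ and $\widehat\theta_n=\theta_n(\kh)+O_P(\sqrt{e_n})$. If $\gamma_0<0$, then $\bbP[B_n]\to 0$.
\end{enumerate}
\end{theorem}

The law of $(N,W)$ is given by \eqref{eq:NW} and Lemma~\ref{lem:emp}. It depends only on $\gamma_0$ and on the block scheme. For disjoint blocks, the first coordinate $W^{(1)}$ of $W$ has variance $6\gamma_0^2/\pi^2$ and, if $\gamma_0>-1/2$, the covariance matrix of $W+Nv$ is the inverse Fisher information.

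The limit laws follow from Theorem~\ref{theo1}. The relevant scales are
\[
d_n=\frac{a(nm)}{a(m)\,y(n)^2}\quad(\gamma_0\leq 0),\qquad
d_n'=\frac{a(m/\log n)}{a(m)\,y(1/\log n)^2\log n}\quad(\gamma_0\geq 0).
\]
They satisfy $d_n=n^{\gamma_0+o(1)}$ and $d_n'=(\log n)^{-1-\gamma_0+o(1)}$. Below, $c_n$ denotes a deterministic sequence tending to $\gamma_0$, and $F_\gamma^\leftarrow(0)=-\infty$. We say that $\widehat\gamma_n$ is \emph{asymptotically normal} if it has a non-degenerate normal limit under some deterministic centering and scaling.

\begin{theorem}\label{theo2}
Assume (H) and let $\widehat\theta_n$ be a consistent MLE.
\begin{enumerate}
\item If $-1<\gamma_0<-1/2$, then $\sqrt n(\widehat\theta_n-\theta_n^\ast)\Rightarrow W$.
\item If $\gamma_0>-1/2$ and $\bbP[\kl<\ks<\ku-e_n]\to1$, then $\sqrt n(\widehat\theta_n-\theta_n^\ast)\Rightarrow W+Nv$.
\item If $-1/2<\gamma_0\leq 0$ and $\bbP[\kl<\ks]\to p<1$, then, with $Z\sim G_{\gamma_0}$,
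\[
(\widehat\gamma_n-c_n)/d_n\Longrightarrow\chi(\gamma_0)\max\big(Z,F_{\gamma_0}^\leftarrow(p)\big).
\]
\item Suppose that $\gamma_0\geq 0$, that the data are i.i.d. and the blocks disjoint, and that $V$ is eventually differentiable with $tV'(t)\sim a(t)$. If $\bbP[\ks<\ku]\to p<1$, then, with $Z'\sim G_0$,
\[
(\widehat\gamma_n-c_n)/d_n'\Longrightarrow-\chi(\gamma_0)\max\big(Z',F_{0}^\leftarrow(p)\big).
\]
\end{enumerate}
If $-1/2<\gamma_0<0$, and also in the setting of item 4, $\widehat\gamma_n$ is asymptotically normal if and only if the support of the penultimate distribution contains all the block maxima with probability tending to one.
\end{theorem}

The non-Gaussian regimes occur for very ordinary distributions.

\begin{theorem}\label{theo3}
Fix $\gamma_0>-1$. Assumption (H) implies the asymptotic normality of $\widehat\gamma_n$ if and only if $\gamma_0<-1/2$. More precisely, for disjoint blocks of i.i.d. data with $m/\log n\to\infty$, the following holds.
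\begin{enumerate}
\item Let $F$ be normal and $\log n/\log m\to c\in(0,\infty)$. If $c<3$, then $\widehat\gamma_n$ is asymptotically normal at rate $\sqrt n$. If $c>3$, then $(\log m)^2(\widehat\gamma_n-c_n)$ has a Gumbel limit.
\item Let $F$ be the $\mathrm{Beta}(b_1,b_2)$ distribution with $b_1>1$, so that $\gamma_0=-1/b_2$. If $b_2>2$, then $\widehat\gamma_n$ is asymptotically normal if and only if $n/m\to0$. If $b_2=2$ and $n\geq m^2$, it is not asymptotically normal.
\item Let $\gamma_0>0$, $V(t)=t^{\gamma_0}+t^{\gamma_0/2}$ and $m\sim(\log n)^{3/2}$. Then $(\log n)^{1+\gamma_0}(c_n-\widehat\gamma_n)$ has a Gumbel limit.
\end{enumerate}
\end{theorem}

A second order condition now serves only to expand the deterministic sequence $\theta_n^\ast$. As an illustration, we settle the range left out by \cite{DF19}. This is the block maxima counterpart of Zhou's theorem \cite{Z10}.

\begin{theorem}\label{theo4}
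Assume (H) with i.i.d. data and $-1<\gamma_0\leq-1/2$. Suppose that, for some $\rho\leq0$ and some function $A\to0$ of constant sign,
\begin{equation}\label{eq:so}
\lim_{t\to\infty}\frac{\gamma_0^{-1}\log(a(tx)/a(t))-\log x}{A(t)}=\frac{x^\rho-1}{\rho},\quad x>0.
\end{equation}
If $\sqrt nA(m)\to\lambda\in\mathbb{R}$, then $\sqrt n(\widehat\gamma_n-\gamma_0)\Rightarrow\lambda\gamma_0\chi(-\rho)+W^{(1)}$ for every consistent MLE.
\end{theorem}

\begin{remark}{\rm
By Section~\ref{sec:nbm}, with probability tending to one we have $\gamma_0-\kl\geq n^{\min(\gamma_0,0)-\varepsilon}$ and $\ku-\gamma_0\geq(\log n)^{-|\gamma_0|-\varepsilon}$. So if $\gamma_0>-1/2$ and $\theta_n^\ast-\theta_0=O(n^{-1/2})$, item 2 of Theorem~\ref{theo2} applies. This is why the other regimes do not appear in \cite{DF19,CPR25}.}
\end{remark}

\begin{remark}{\rm
The centering $\theta_n^\ast$ is the same for the two block schemes. The variance $\Sigma$ in Lemma~\ref{lem:emp} is known to be no larger for sliding blocks (Zou {\it et al.} \cite{ZVB21}, see also \cite{BZ23}). In the Gaussian regimes, the three parameter MLE based on sliding blocks is therefore at least as efficient as the usual one. In item 3 of Theorem~\ref{theo2}, sliding brings no gain.}
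\end{remark}

\begin{remark}{\rm
Item 2 of Theorem~\ref{theo1} holds under (H) alone. The extra hypotheses in item 4 of Theorem~\ref{theo2} are used only to get a limit law for $Y_{\min}$. That law involves the increments of $V$ over relative distances $1/\log n$, which a first order condition does not control.}
\end{remark}

Section 2 collects facts about the GEV log-likelihood and about block maxima. Theorem~\ref{theo1} is proved in Section 3. There we show that the truncated likelihood is concave, and that the observations affected by the truncation act on the likelihood equations as Lagrange multipliers for the constraint $\kl<\kappa<\ku$. Section 4 contains the proofs of Theorems~\ref{theo2}--\ref{theo4}. The arguments that involve mixing are in the Appendix.

\section{Preliminaries}
Throughout, $g=\max(-\gamma_0,0)\in[0,1)$. The number $\varepsilon>0$ is arbitrarily small. It may change from line to line, as may the positive constants $c$ and $C$, which can depend on it. Statements are meant for large $n$, and ``w.h.p.'' means with probability tending to one.

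\subsection{Properties of the GEV log-likelihood}
We use $\kappa$ as a coordinate, in the spirit of Grimshaw's \cite{G93} reparametrization of the generalized Pareto likelihood. For $u=1+\kappa x>0$, put
\[
h=\int_0^x\frac{dz}{1+\kappa z}=\frac{\log u}{\kappa},\quad w=\frac xu,\quad
H=-\partial_\kappa h=\int_0^x\frac{z\,dz}{(1+\kappa z)^2}=\frac{h-w}{\kappa}.
\]
A GEV distribution function with $\theta$ near $\theta_0$ can be written as $e^{-T}$ with $T=e^{\alpha-\beta h}$. The new parameter $\eta=(\xi,\kappa)$, where $\xi=(\alpha,\beta)$, is related to $\theta$ by
\[
\gamma=\kappa/\beta,\quad\mu=(e^{\alpha\gamma}-1)/\kappa,\quad\sigma=e^{\alpha\gamma}/\beta.
\]
This is a smooth change of coordinates sending $\eta_0=(\xi_0,\gamma_0)=(0,1,\gamma_0)$ to $\theta_0$. From now on we regard $\ell$, $L_n$ and $\Lambda_n$ as functions of $\eta$. We have $\ell_\eta=\log\beta+\alpha-(\beta+\kappa)h-T$ and
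\begin{equation}\label{eq:score}
\nabla\ell_\eta=\big(1-T,\ \ 1/\beta-(1-T)h,\ \ \beta(1-T)H-w\big).
\end{equation}
Let $s=(s_\xi,s_\kappa)=(s_\alpha,s_\beta,s_\kappa)$ be the score at $\eta_0$, and let $I=-G_{\gamma_0}[\nabla^2\ell_{\eta_0}]$. For $\gamma_0>-1/2$, $I$ is the Fisher information $G_{\gamma_0}[ss^\top]$, which is finite and positive definite (see \cite{BS17,DF19}). We put
\[
s^\perp=s_\kappa-I_{\kappa\xi}I_{\xi\xi}^{-1}s_\xi\quad\mbox{and, for }\gamma_0>-1/2,\quad\iota=I_{\kappa\kappa}-I_{\kappa\xi}I_{\xi\xi}^{-1}I_{\xi\kappa}>0.
\]

\begin{proposition}\label{prop:GEV}
Let $\eta$ be close to $\eta_0$ and $u>0$.
\begin{enumerate}
\item The functions $h$ and $w$ increase with $x$ and have the sign of $x$. Moreover $|h|\leq|x|(1+\log^+(1/u))$ and $0\leq H\leq xw$. A partial derivative of $\ell_\eta$ of order at most two, with $j$ differentiations in $\kappa$, is bounded by $C(1+T)(1+|h|)^2|w|^j$.
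\item If $\gamma_0<0$ and $x>0$, then, with $\omega=-1-\beta/\kappa\geq c$,
\begin{equation}\label{eq:sing}
\partial_\kappa\ell_\eta=\omega w+O(1+h),\qquad-\partial^2_\kappa\ell_\eta=\omega w^2+O(w).
\end{equation}
\item For all $\gamma_0>-1$, we have $G_{\gamma_0}[s]=0$, $I_{\xi\xi}=G_{\gamma_0}[s_\xi s_\xi^\top]$ and $I_{\xi\kappa}=G_{\gamma_0}[s_\xi s_\kappa]$. The matrix $I_{\xi\xi}$ is positive definite and $(I_{\xi\xi}^{-1})_{\beta\beta}=6/\pi^2$. The derivative $v$ of $\theta$ at $\eta_0$ in the direction $(-I_{\xi\xi}^{-1}I_{\xi\kappa},1)$ has first coordinate $\chi(\gamma_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $h/x=\log(u)/(u-1)\leq1+\log^+(1/u)$. The integral representations give $H\leq xw$ and $|\partial_\kappa^jh|\leq j!|w|^j|h|$, and item 1 follows.

In item 2, $x$ and $T$ are bounded, so $H\leq Cw$, and $Tw=e^\alpha xu^\omega$ is bounded. Now use \eqref{eq:score}, $H=(h-w)/\kappa$ and
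\[
-\partial_\kappa^2\ell_\eta=-w^2+\beta(1-T)(2H-w^2)/\kappa+\beta^2TH^2.
\]

For item 3, take $\eta=\eta_0$. Under $G_{\gamma_0}$, the variable $T=e^{-h}$ is standard exponential. With primes denoting derivatives in $h$, integration by parts gives
\begin{equation}\label{eq:ibp}
G_{\gamma_0}[f'\varphi]=G_{\gamma_0}[f\psi],\quad\mbox{where}\quad\psi=(1-T)\varphi-\varphi'.
\end{equation}
We use this only for products that grow at most exponentially at $-\infty$ and like $e^{(g+\varepsilon)h}$ at $+\infty$, so there is no boundary term. Since $H'=w$, we get $I_{\xi\kappa}=G_{\gamma_0}[s_\xi'H]=G_{\gamma_0}[s_\xi s_\kappa]$. The formula for $I_{\xi\xi}$ is the information identity of the Gumbel model.

Put $\zeta_z=T^z(1+z-T)$ for $z>-1$. Then $s_\alpha=\zeta_0$, $s_\beta=\partial_z\zeta_z|_{z=0}$ and
\begin{equation}\label{eq:zeta}
s_\kappa=(\zeta_{\gamma_0}-s_\alpha-\gamma_0s_\beta)/\gamma_0^2,
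\end{equation}
read as a limit if $\gamma_0=0$. Gamma integrals give $G_{\gamma_0}[\zeta_z]=0$ and, for $z+z'>-1$,
\begin{equation}\label{eq:gram}
G_{\gamma_0}[\zeta_z\zeta_{z'}]=G_{\gamma_0}\big[(1+z)T^z\,(1+z')T^{z'}\big].
\end{equation}
In inner products we may thus replace $\zeta_z$, $s_\alpha$, $s_\beta$ by $(1+z)T^z$, $1$, $1+\log T$. As $\Var(\log T)=\pi^2/6$, the claims on $I_{\xi\xi}$ follow. Also,
\begin{equation}\label{eq:reg}
\big(I_{\xi\xi}^{-1}G_{\gamma_0}[s_\xi\zeta_z]\big)_\beta=\frac{6}{\pi^2}(1+z)\Cov(T^z,\log T)=z\chi(z).
\end{equation}
Since $\gamma=\kappa/\beta$, the first coordinate of $v$ is $1+\gamma_0(I_{\xi\xi}^{-1}I_{\xi\kappa})_\beta$. This equals $\chi(\gamma_0)$ by \eqref{eq:zeta} and \eqref{eq:reg}.
\end{proof}

\subsection{Normalized block maxima}\label{sec:nbm}
Let $q=9/8$. The ratio $(V(qt)-V(t))/a(t)$ has a positive limit, and $m/\log n\to\infty$. Hence Potter's bounds (\cite{dHF06}, Proposition B.1.9) give, for $t\geq1/(2\log n)$,
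\begin{equation}\label{eq:potter}
c\,t^{\gamma_0}\min(t^\varepsilon,t^{-\varepsilon})\leq y(qt)-y(t)\leq C\,t^{\gamma_0}\max(t^\varepsilon,t^{-\varepsilon}),
\end{equation}
and the same bounds for $a(mt)/a(m)$. Summing along a geometric sequence, we get in the same range
\begin{equation}\label{eq:ybound}
|y(t)|\leq Ct^{-g-\varepsilon}\quad(t\leq1),\qquad y(t)\leq Ct^{\max(\gamma_0,0)+\varepsilon}\quad(t\geq1).
\end{equation}
Also $|y(t)|\geq c$ outside $(1/q,q)$. This gives the orders of $d_n$ and $d_n'$ stated above. If $\gamma_0\neq0$, our choice of $a$ yields
\begin{equation}\label{eq:exact}
1+\gamma_0y(t)=a(mt)/a(m).
\end{equation}
In particular $k_-<\gamma_0<k_+$ in all cases. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:tails}
Assume (H).
\begin{enumerate}
\item $\bbP[Y_1>y(t)]\leq1/(\vartheta t)$ for all $t>0$, and $-t\log\bbP[Y_1\leq y(t)]\to1$ uniformly for $1/(2\log n)\leq t\leq n$.
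\item $Z_n=(Y_{\max}-y(n))a(m)/a(nm)$ converges in law to $G_{\gamma_0}$. Moreover, w.h.p.,
\[
y\Big(\frac1{2\log n}\Big)<Y_{\min}\leq y\Big(\frac{10}{9\log n}\Big),\qquad y\Big(\frac{9n}{8r}\Big)<Y_{\max}\leq y(n\log n).
\]
\end{enumerate}
\end{lemma}
\noindent
Consequently, w.h.p.,
\begin{equation}\label{eq:order}
k_-<\kl<0\quad\mbox{and}\quad1/\log n\leq\ku\leq k_+.
\end{equation}
If $\gamma_0\leq0$, then $y(n)a(m)/a(nm)\to\infty$. Indeed, for each fixed $k$ this ratio is at least $(V(nm)-V(nm/k))/a(nm)$, which tends to $(1-k^{-\gamma_0})/\gamma_0\geq\log k$. Therefore $Y_{\max}/y(n)\to1$ in probability, and
\begin{equation}\label{eq:kl}
\kl=-1/y(n)+d_n(Z_n+o_P(1)),\qquad\gamma_0\leq0.
\end{equation}

\subsection{Empirical distributions}
Put $\bbG_n[f]=\sqrt n(\bbP_n[f]-\bbE[f(Y_1)])$. For $f\in L^2(G_{\gamma_0})$, let $\Sigma(f)$ be the variance of $f$ under $G_{\gamma_0}$ if the blocks are disjoint. For sliding blocks, let
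\[
\Sigma(f)=2\int_0^1\Cov\big(f(Z_\tau'),f(Z_\tau''))\,d\tau,
\]
where $(Z'_\tau,Z''_\tau)$ has distribution function $F_{\gamma_0}(x')^\tau F_{\gamma_0}(x'')^\tau F_{\gamma_0}(x'\wedge x'')^{1-\tau}$, as in \cite{BS18b,BZ23}. The two coordinates are conditionally i.i.d., so the integrand is non-negative. It tends to the variance of $f$ as $\tau\to0$. In both schemes we therefore have $0<\Sigma(f)\leq2G_{\gamma_0}[f^2]$ for non-constant $f$. The following lemma is also proved in the Appendix.

\begin{lemma}\label{lem:emp}
Assume (H).
\begin{enumerate}
\item On an extension of the probability space, there are events $\Omega_n$ with $\bbP[\Omega_n]\to1$ such that $\bbE[\bbG_n[f]^21_{\Omega_n}]\leq3\bbE[f(Y_1)^2]$ for all $f$.
\item If $f$ is bounded and continuous, then $(\bbG_n[f],Z_n)$ converges in law to $\mathcal N(0,\Sigma(f))\otimes G_{\gamma_0}$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{theo1}}
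Write $f^\circ(x)=f(x^\circ)$ and $\widehat\Lambda_n(\eta)=\bbP_n[\ell_\eta^\circ]$. Given $\delta_n\to0$, let
\[
K_n=[k_-,k_+]\cap[\gamma_0-\delta_n,\gamma_0+\delta_n],\qquad\Theta_n=\{|\xi-\xi_0|\leq\sqrt{\delta_n}\}\times K_n.
\]
We study the truncated likelihoods $\Lambda_n$ and $\widehat\Lambda_n$ on $\Theta_n$, and return to $L_n$ in Proposition~\ref{prop:key}. The factor $q$ between the truncation levels and the levels defining $k_\pm$ yields envelopes that require no rate of convergence.

\begin{lemma}\label{lem:env}
Evaluated at $x=Y_1^\circ$, the variable $\sup_{\Theta_n}(T+|h|+|w|1_{\{x<0\}})$ is bounded in every $L^p$, and $\sup_{\Theta_n}|w|$ is bounded in $L^p$ whenever $pg<1$.
\end{lemma}

\begin{proof}
Let $1\leq t\leq n/r$ and $0\leq x\leq y(t)$. If $\gamma_0>0$, then $w\leq C$ and $h\leq C(1+\log t)$. If $\gamma_0\leq0$, then $\kappa\geq k_-\geq-1/y(qt)$, so \eqref{eq:potter} and \eqref{eq:ybound} give
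\[
u\geq\frac{y(qt)-y(t)}{y(qt)}\geq c\,t^{-g-\varepsilon}.
\]
By Proposition~\ref{prop:GEV}, we have in both cases
\begin{equation}\label{eq:envup}
T\leq C,\qquad h\leq Ct^\varepsilon,\qquad w\leq Ct^{g+\varepsilon}.
\end{equation}

Now let $5/(4\log n)\leq t\leq1$ and $y(t)\leq x\leq0$. If $\gamma_0<0$, then $u\geq1$. If $\gamma_0\geq0$, then $\kappa\leq k_+\leq-1/y(t/q)$, so $u\geq(y(t)-y(t/q))/|y(t/q)|\geq c\,t^{\gamma_0+\varepsilon}$. In both cases $|h|\leq Ct^{-g-\varepsilon}$ and
\begin{equation}\label{eq:envlow}
T+|h|+|w|\leq\exp(Ct^{-g-\varepsilon}).
\end{equation}
By Lemma~\ref{lem:tails}, $\bbP[Y_1>y(t)]\leq C/t$ in the first range and $\bbP[Y_1<y(t)]\leq e^{-1/(2t)}$ in the second. Since $g+\varepsilon<1$, summing over dyadic values of $t$ gives the moment bounds.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $f_\eta(x)$ be jointly continuous on $\{1+\kappa x>0\}$, with $\sup_{\Theta_n}|f^\circ_\eta(Y_1)|$ bounded in $L^p$ for some $p>1$. Then $\bbE[f_\eta^\circ(Y_1)]$ and $\bbP_n[f_\eta^\circ]$ converge to $G_{\gamma_0}[f_{\eta_0}]$ uniformly on $\Theta_n$, the latter in probability. If $p>2$, then $\sup_{\Theta_n}|f^\circ_\eta-f^\circ_{\eta_0}|(Y_1)\to0$ in $L^2$, and $(\bbG_n[f^\circ_{\eta_0}],Z_n)$ converges in law to $\mathcal N(0,\Sigma(f_{\eta_0}))\otimes G_{\gamma_0}$.
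\end{lemma}

\begin{proof}
Let $\phi$ be a continuous function with values in $[0,1]$ and compact support in $\{1+\gamma_0x>0\}$. For large $n$ this support lies in $(y_-,y_+)$, so $(f_\eta\phi)^\circ=f_\eta\phi$, and this converges to $f_{\eta_0}\phi$ uniformly in $x$ and in $\eta\in\Theta_n$. All claims thus hold for $f_\eta\phi$, by Lemma~\ref{lem:emp} and $Y_1\Rightarrow G_{\gamma_0}$.

By H\"older's inequality, for $p'<p$ the $\limsup$ of the $L^{p'}$ norm of $\sup_{\Theta_n}|f_\eta(1-\phi)|^\circ(Y_1)$ tends to $0$ as $\phi\uparrow1$. Markov's inequality and item 1 of Lemma~\ref{lem:emp} show that this remainder is negligible.
\end{proof}

Define
\[
J_n(\kappa)=\bbE\big[(w^21_{\{x>0\}})^\circ(Y_1)\big],\qquad\widehat J_n(\kappa)=\bbP_n\big[(w^21_{\{x>0\}})^\circ\big].
\]
Both are non-increasing in $\kappa$, because $1/w=\kappa+1/x$.

\begin{proposition}\label{prop:trunc}
Let $\delta_n\to0$ slowly enough. The following holds, w.h.p. for the random objects.
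\begin{enumerate}
\item On $\Theta_n$, the Hessians of $\Lambda_n$ and $\widehat\Lambda_n$ are at most $-c\,\mathrm{Id}$, and their gradients tend to $0$ uniformly.
\item For $\kappa\in K_n$, the functions $\Lambda_n(\cdot,\kappa)$ and $\widehat\Lambda_n(\cdot,\kappa)$ have unique maximizers $\xi_n(\kappa)$ and $\widehat\xi_n(\kappa)$, which are interior. Uniformly on $K_n$, $\xi_n'\to-I_{\xi\xi}^{-1}I_{\xi\kappa}$.
\item The profile score $S_n(\kappa)=(\partial_\kappa\Lambda_n)(\xi_n(\kappa),\kappa)$ satisfies, uniformly on $K_n$,
\[
S_n'=-\iota+o(1)\ \mbox{ if }g<1/2,\qquad S_n'=-(1/g-1+o(1))J_n\ \mbox{ if }g\geq1/2.
\]
In the second case $\inf_{K_n}J_n\to\infty$. The same holds in probability for $\widehat S_n(\kappa)=(\partial_\kappa\widehat\Lambda_n)(\widehat\xi_n(\kappa),\kappa)$, with $\widehat J_n$ in place of $J_n$.
\item The maximizer $(\xi_n(\ks),\ks)$ of $\Lambda_n$ on $\Theta_n$ satisfies $\ks-\gamma_0=o(\delta_n)$ and
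\begin{equation}\label{eq:kkt}
S_n(\ks)\leq0\ \mbox{ unless }\ks=k_+,\qquad S_n(\ks)\geq0\ \mbox{ unless }\ks=k_-.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Take any $\delta_n\to0$. By Proposition~\ref{prop:GEV} and Lemma~\ref{lem:env}, Lemma~\ref{lem:conv} applies to all first and second derivatives of $\ell_\eta$, except to $\partial^2_\kappa\ell_\eta$ when $g\geq1/2$. So the gradients tend to $0$, and the other entries of the Hessians tend to those of $-I$.

When $g\geq1/2$, \eqref{eq:sing} shows that the exceptional entries are $-\omega J_n+O(1)$ and $-\omega\widehat J_n+O_P(1)$. In this case $G_{\gamma_0}[w^21_{\{x>0\}}]=\infty$ at $\eta_0$, since $w=(T^{-g}-1)/g$. Applying Lemma~\ref{lem:conv} to $\min(w^21_{\{x>0\}},k)$ and letting $k\to\infty$ shows that $J_n$ and $\widehat J_n$ tend to infinity uniformly. Item 1 follows.

Now choose $\delta_n$ so that
\begin{equation}\label{eq:delta}
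e_n+|\nabla\Lambda_n(\eta_0)|+|\nabla\widehat\Lambda_n(\eta_0)|=o_P(\delta_n).
\end{equation}
The gradients in $\xi$ at $(\xi_0,\kappa)$ are then $O(\delta_n)$. By strong concavity, the maximizers in $\xi$ lie within $O(\delta_n)$ of $\xi_0$, so they are interior. The implicit function theorem gives items 2 and 3, since $S_n'$ is the Schur complement of the $\xi\xi$ block of the Hessian. Finally, $S_n(\gamma_0)=o(\delta_n)$ and $S_n'\leq-c$, so $\ks-\gamma_0=o(\delta_n)$. Thus $\ks$ is interior to $K_n$ or equal to $k_\pm$, which gives \eqref{eq:kkt}.
\end{proof}

The curve $\theta_n(\kappa)$ is $(\xi_n(\kappa),\kappa)$ in the original coordinates, and $\theta_n^\ast=\theta_n(\ks)$. By concavity, a slower sequence $\delta_n$ extends the curve and does not change $\theta_n^\ast$ for large $n$. We may therefore enlarge $\delta_n$ whenever convenient.

Proposition~\ref{prop:trunc} does not use $r\to\infty$. So, if $g\geq1/2$, then $J_n(\ks+n^{-1/2})\to\infty$ for each fixed $r$. By a diagonal argument, we can and do choose $r\to\infty$ so slowly that
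\begin{equation}\label{eq:r}
J_n(\ks+n^{-1/2})/r\to\infty\qquad\mbox{if }g\geq1/2.
\end{equation}
We define
\begin{equation}\label{eq:NW}
W_n=\frac{\partial\theta}{\partial\xi}(\eta_0)\,I_{\xi\xi}^{-1}\bbG_n[s_\xi^\circ],\qquad
N_n=\left\{\begin{array}{ll}\iota^{-1}\bbG_n[(s^\perp)^\circ],&g<1/2,\\0,&g\geq1/2.\end{array}\right.
\end{equation}
By Lemma~\ref{lem:conv}, $(N_n,W_n,Z_n)$ converges in law, and the limit of $(N_n,W_n)$ is Gaussian and independent of that of $Z_n$. For $g<1/2$, block inversion of $I$ gives $W_n+N_nv=\frac{\partial\theta}{\partial\eta}(\eta_0)I^{-1}\bbG_n[s^\circ]$. This proves the assertions about $(N,W)$ in and after Theorem~\ref{theo1}.

\begin{lemma}\label{lem:fluct}
Uniformly in $\kappa\in K_n$,
\begin{equation}\label{eq:xi}
\sqrt n(\widehat\xi_n(\kappa)-\xi_n(\kappa))=I_{\xi\xi}^{-1}\bbG_n[s_\xi^\circ]+o_P(1).
\end{equation}
Let $\kappa_n\in K_n$ be deterministic. If $g<1/2$, then $\sqrt n(\widehat S_n-S_n)(\kappa_n)=\iota N_n+o_P(1)$. If $g\geq1/2$, then $\sqrt n(\widehat S_n-S_n)(\kappa_n)=O_P(J_n(\kappa_n)^{1/2})$ and $\widehat J_n(\kappa_n)/J_n(\kappa_n)\to1$ in probability.
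\end{lemma}

\begin{proof}
Let $f_\kappa=\nabla_\xi\ell^\circ_{(\xi_n(\kappa),\kappa)}$, so that $\bbE[f_\kappa(Y_1)]=0$. By Taylor's formula, the left side of \eqref{eq:xi} is $(I_{\xi\xi}+o_P(1))^{-1}\bbG_n[f_\kappa]$, uniformly in $\kappa$. Lemmas~\ref{lem:emp} and \ref{lem:conv} give $\bbG_n[f_{\gamma_0}-s_\xi^\circ]=o_P(1)$. Next,
\[
\bbE\Big[\Big|\frac{d}{d\kappa}f_\kappa(Y_1)\Big|^2\Big]\leq C(1+J_n(\kappa)).
\]
For $g<1/2$ this follows from Lemma~\ref{lem:env}. For $g\geq1/2$ we also use that $|\partial_\kappa\nabla_\xi\ell_\eta|\leq CH\leq Cw$ when $x>0$.

For $0<x\leq y_+$ we have $w\leq1/(\kappa-k_-)$. Since $w$ is bounded in $L^1$, it follows that $J_n(\kappa)\leq C/(\kappa-k_-)$. By Lemma~\ref{lem:emp},
\[
\bbE\Big[1_{\Omega_n}\sup_{\kappa\in K_n}|\bbG_n[f_\kappa-f_{\gamma_0}]|\Big]\leq C\int_{K_n}\big(1+(\kappa-k_-)^{-1/2}\big)d\kappa\leq C\sqrt{\delta_n},
\]
which proves \eqref{eq:xi}. A second Taylor expansion in $\xi$ then gives
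\[
\sqrt n(\widehat S_n-S_n)(\kappa_n)=\bbG_n\big[\partial_\kappa\ell^\circ_{(\xi_n(\kappa_n),\kappa_n)}\big]-I_{\kappa\xi}I_{\xi\xi}^{-1}\bbG_n[s_\xi^\circ]+o_P(1).
\]
If $g<1/2$, the first term is $\bbG_n[s_\kappa^\circ]+o_P(1)$ by Lemmas~\ref{lem:emp} and \ref{lem:conv}. If $g\geq1/2$, it is $O_P(J_n(\kappa_n)^{1/2})$ by \eqref{eq:sing}.

Finally, let $\bar w$ be the value of $w$ at $x=y_+$, $\kappa=\kappa_n$. Lemma~\ref{lem:tails} gives $J_n\geq\bar w^2r/(2n)$. Hence $\bbE[(\widehat J_n-J_n)^21_{\Omega_n}]\leq3\bar w^2J_n/n\leq6J_n^2/r$, and $r\to\infty$.
\end{proof}

Let $\widehat\eta_n=(\widehat\xi,\kh)$ be a consistent MLE. By \eqref{eq:order}, after enlarging $\delta_n$, we have $\widehat\eta_n\in\Theta_n$ w.h.p. The next proposition is the heart of the argument. The observations outside $[y_-,y_+]$ need not be negligible, but they push in a known direction, and only when $\kh$ is close to a constraint.

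\begin{proposition}\label{prop:key}
There are random variables $\lambda_+,\lambda_-\geq0$, both $o_P(1)$, such that
\begin{align}
\widehat\xi&=\widehat\xi_n(\kh)+O_P(\sqrt{e_n}\,\lambda_-)+o_P(n^{-1/2}),\label{eq:key1}\\
\widehat S_n(\kh)&=-\lambda_++(1+o_P(1))\lambda_-+o_P(n^{-1/2}).\label{eq:key2}
\end{align}
If $\gamma_0>0$, then $\lambda_+=0$. Otherwise,
\begin{equation}\label{eq:slack}
\lambda_+(\kh-\kl)=\left\{\begin{array}{ll}O_P(r/n),&\gamma_0<0,\\O_P(n^{-1+\varepsilon}),&\gamma_0=0.\end{array}\right.
\end{equation}
Moreover, $\lambda_-=0$ unless $\gamma_0\geq0$ and $\kh>\ku-e_n/2$.
\end{proposition}

\begin{proof}
We work on the event of Lemma~\ref{lem:tails}, and all functions are evaluated at $\widehat\eta_n$. The likelihood equations read $\nabla\widehat\Lambda_n(\widehat\eta_n)+R_++R_-=0$, where
\[
R_+=\bbP_n\big[(\nabla\ell-\nabla\ell(y_+))1_{(y_+,\infty)}\big],\quad
R_-=\bbP_n\big[(\nabla\ell-\nabla\ell(y_-))1_{(-\infty,y_-)}\big].
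\]
By Lemma~\ref{lem:tails} and Markov's inequality, these two half-lines have $\bbP_n$-mass $O_P(r/n)$ and $O_P(n^{-3/4})$ respectively.

\medskip\noindent{\bf Large observations.} Let $y_+<x\leq Y_{\max}$ and write $\nabla\ell(x)-\nabla\ell(y_+)=(D_\xi,D_\kappa)$. If $\gamma_0>0$, this vector is $O(\log n)$, so $R_+=o_P(n^{-1/2})$ and we take $\lambda_+=0$.

Let $\gamma_0\leq0$. Then $c\leq x\leq n^\varepsilon$ and $T\leq C$. As $u=x/w$, Proposition~\ref{prop:GEV} gives
\[
h\leq Cn^\varepsilon(1+\log^+w),\qquad|D_\xi|\leq C(1+h),\qquad|\partial_\kappa\ell|\leq C(1+x)w.
\]
Also $|\partial_\kappa\ell(y_+)|\leq n^{g+\varepsilon}$ by \eqref{eq:envup}. Uniformly over the points where $w\geq n^{1/4}$, we have $u\to0$, hence $\kappa<0$, $T\to0$ and $h/w\to0$. Since $\beta/|\kappa|\geq1+c$, at such points
\[
\partial_\kappa\ell=w\Big(\frac\beta{|\kappa|}(1-T)\Big(1-\frac hw\Big)-1\Big)\geq cw.
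\]
We now distinguish two cases.
\begin{itemize}
\item If $w>n$, these bounds give $D_\kappa\geq cw$ and $|D_\xi|\leq n^{-3/4}D_\kappa$.
\item If $w\leq n$, then $|D_\xi|\leq n^{\varepsilon}$ and $D_\kappa\geq-n^{1/3}$. For $\gamma_0=0$, the last inequality follows from the bounds above. For $\gamma_0<0$, it follows from \eqref{eq:sing}, because $w$ increases with $x$.
\end{itemize}
With $\lambda_+=\bbP_n[\max(D_\kappa,0)1_{(y_+,\infty)}]$, we obtain
\[
R_+=\big(O(n^{-3/4}\lambda_+),\ \lambda_+\big)+o_P(n^{-1/2}).
\]
Since $1/w=\kh+1/x\geq\kh-\kl$, we have $|D_\kappa|\leq C(1+Y_{\max})/(\kh-\kl)$. This gives \eqref{eq:slack}.

\medskip\noindent{\bf Small observations.} Let $Y_{\min}\leq x<y_-$, so that $c\leq|x|\leq(\log n)^{g+\varepsilon}$. By \eqref{eq:envlow}, $|\nabla\ell(y_-)|\leq n^{o(1)}$. If $\gamma_0<0$, then $|w|\leq|h|\leq|x|$, so $|\nabla\ell(x)|\leq n^{o(1)}$ and we take $\lambda_-=0$.

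Let $\gamma_0\geq0$. If $|w|\leq2/e_n$, then $1/u\leq C/e_n$ and $|h|\leq(\log n)^{1/2+\varepsilon}$, so again $|\nabla\ell(x)|\leq n^{o(1)}$. If $|w|>2/e_n$, then $u\leq e_n(\log n)^\varepsilon$. Uniformly over such points, $\kappa>0$, $T=e^\alpha u^{-\beta/\kappa}\to\infty$ and $1+|h|=o(\sqrt{e_n}|w|)$. Hence $H=(|w|-|h|)/\kappa\geq c|w|$, and \eqref{eq:score} gives
\[
\partial_\kappa\ell\leq-cT|w|,\qquad|\nabla_\xi\ell|\leq CT(1+|h|)\leq\sqrt{e_n}\,|\partial_\kappa\ell|.
\]
With $\lambda_-=-\bbP_n[\partial_\kappa\ell\,1_{\{x<y_-,\,|w|>2/e_n\}}]$, we obtain
\[
R_-=\big(O(\sqrt{e_n}\lambda_-),\ -\lambda_-\big)+o_P(n^{-1/2}).
\]
As $1/|w|\geq\ku-\kh$, we have $\lambda_-=0$ unless $\kh>\ku-e_n/2$.

\medskip\noindent{\bf Conclusion.} By Proposition~\ref{prop:trunc}, $\nabla\widehat\Lambda_n(\widehat\eta_n)=o_P(1)$, so $\lambda_+-\lambda_-=o_P(1)$. When $\lambda_->0$, \eqref{eq:order} gives $\kh-\kl\geq1/(2\log n)$, and then $\lambda_+=o_P(1)$ by \eqref{eq:slack}. Thus both multipliers are $o_P(1)$. The likelihood equations in $\xi$ become
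\[
\nabla_\xi\widehat\Lambda_n(\widehat\eta_n)=O(\sqrt{e_n}\lambda_-)+o_P(n^{-1/2}),
\]
and strong concavity yields \eqref{eq:key1}. The mixed second derivatives of $\widehat\Lambda_n$ are bounded w.h.p., so \eqref{eq:key2} follows from \eqref{eq:key1} and the likelihood equation in $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
{\bf Existence.} Since $\gamma_0>-1$, near $\eta_0$ the function $\ell_\eta(x)$ is bounded above and is continuous in $\eta$ with values in $[-\infty,\infty)$. By \eqref{eq:envup} and \eqref{eq:envlow}, $|\ell_\eta(y_\pm)|\leq n^\varepsilon$ on $\Theta_n$. By Lemma~\ref{lem:tails}, together with \eqref{eq:exact} if $\gamma_0\neq0$ and \eqref{eq:ybound} if $\gamma_0=0$, we have $|\ell_{\eta_0}|\leq n^\varepsilon$ on $[Y_{\min},Y_{\max}]$ w.h.p. The complement of $[y_-,y_+]$ has $\bbP_n$-mass $O_P(n^{-3/4})$. Hence, uniformly on $\Theta_n$,
\begin{align*}
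L_n(\eta)-L_n(\eta_0)&\leq\widehat\Lambda_n(\eta)-\widehat\Lambda_n(\eta_0)+o_P(n^{-1/2})\\
&\leq o_P(\delta_n)|\eta-\eta_0|-c|\eta-\eta_0|^2+o_P(n^{-1/2}),
\end{align*}
where we used \eqref{eq:delta}. Also $L_n=-\infty$ when $\kappa\notin[k_-,k_+]$. So w.h.p. $L_n<L_n(\eta_0)$ on the sphere $|\eta-\eta_0|=\delta_n$, and a maximizer of $L_n$ over the ball is a consistent MLE.

Now take any consistent MLE and fix $\delta\in(0,1)$. Below, ``impossible'' means that the event has probability tending to zero. If $\gamma_0<0$, then $\ks\to\gamma_0$ and \eqref{eq:order} show that $B_n$ is impossible.

\medskip\noindent{\bf Case $\gamma_0>-1/2$.} Put $\kt=\ks+N_n/\sqrt n$. Expanding $\widehat S_n$ around $\ks$, and using Lemma~\ref{lem:fluct} and \eqref{eq:key2}, we get
\begin{equation}\label{eq:master}
(\iota+o_P(1))(\kh-\kt)=S_n(\ks)+\lambda_+-(1+o_P(1))\lambda_-+o_P(n^{-1/2}).
\end{equation}
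Moreover, w.h.p.,
\begin{equation}\label{eq:anti}
|\ks-\kl|\geq n^{-g-\varepsilon}.
\end{equation}
This is clear for $\gamma_0>0$. For $\gamma_0\leq0$ it follows from \eqref{eq:kl}, because $\ks$ is deterministic and $G_{\gamma_0}$ has no atom.

Consider first the complement of $B_n$. There $\ks<k_+$, so $S_n(\ks)\leq0$. If $\lambda_->0$, the left side of \eqref{eq:master} is at least $ce_n$, while the right side is at most $o_P(n^{-1/2})$. This is impossible, so $\lambda_-=0$.

Suppose that $\kh\geq\max(\kt,\kl)+\delta/\sqrt n$. Then \eqref{eq:master} gives $\lambda_+\geq c(\kh-\kt)$, and \eqref{eq:slack} gives
\[
(\kh-\kt)(\kh-\kl)=O_P(n^{-1+\varepsilon}).
\]
Both factors are at least $\delta/\sqrt n$. The larger one is at least $|\kt-\kl|$, which exceeds $n^{-g-\varepsilon}/2$ by \eqref{eq:anti}. This is impossible since $g<1/2$.

Suppose that $\kh\leq\kt-\delta/\sqrt n$. Then \eqref{eq:master} forces $S_n(\ks)<0$, so $\ks=k_-<\kl<\kh<\kt$. Hence $\kl-\ks=O_P(n^{-1/2})$, which is impossible by \eqref{eq:anti}. As $\kh>\kl$ in any case, \eqref{eq:main1} is proved.

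On $B_n$, we have $\ks>0>k_-$, so $S_n(\ks)\geq0$. If $\kh<\ku-2e_n$, then $\lambda_-=0$ and $\kh<\ks-e_n$, which is impossible by \eqref{eq:master}. Hence $\ku-2e_n\leq\kh<\ku$.

\medskip\noindent{\bf Case $\gamma_0\leq-1/2$.} Here $\lambda_-=0$ and $S_n(\ks)\leq0$. Suppose that $\kh\geq\max(\ks,\kl)+\delta/\sqrt n$, and let $\kappa_n=\ks+\delta/\sqrt n$. By \eqref{eq:key2} and \eqref{eq:slack}, $\sqrt n\,\widehat S_n(\kh)=O_P(r)$. On the other hand, $\widehat S_n$ and $J_n$ are non-increasing, so Proposition~\ref{prop:trunc} and Lemma~\ref{lem:fluct} give
\[
\sqrt n\,\widehat S_n(\kh)\leq\sqrt n\,\widehat S_n(\kappa_n)\leq-c\delta J_n(\kappa_n)+O_P(J_n(\kappa_n)^{1/2}).
\]
This is impossible by \eqref{eq:r}.

Suppose that $\kh\leq\ks-\delta/\sqrt n$. Then $\ks>k_-$, so $S_n(\ks)=0$, and
\[
\sqrt n\,\widehat S_n(\kh)\geq\sqrt n\,\widehat S_n(\ks)+c\delta\widehat J_n(\ks)=(c\delta+o_P(1))J_n(\ks).
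\]
This is impossible, because $\sqrt n\,\widehat S_n(\kh)\leq o_P(1)$ by \eqref{eq:key2}. Again \eqref{eq:main1} follows.

\medskip
In both cases, $\lambda_-=0$ outside $B_n$ w.h.p., and $\lambda_-=o_P(1)$ on $B_n$. The two expansions of $\widehat\theta_n$ follow from \eqref{eq:key1} and \eqref{eq:xi}.
\end{proof}

\section{Proofs of Theorems \ref{theo2}, \ref{theo3} and \ref{theo4}}

\begin{proof}[Proof of Theorem \ref{theo2}]
Recall that $\theta_n'\to v$ uniformly on $K_n$.

If $g>1/2$, then \eqref{eq:exact} gives $k_-\geq\gamma_0-n^{-g+\varepsilon}$. Since $\kl\leq\gamma_0$ and $\ks\geq k_-$, the maximum in \eqref{eq:main1} is $\ks+o(n^{-1/2})$. This proves item 1. In item 2, \eqref{eq:anti} shows that this maximum is $\ks+N_n/\sqrt n$ w.h.p., and the claim follows.

In item 3, $\ks<0$ for large $n$, so $\bbP[B_n]\to0$ by \eqref{eq:order}. Put $z_n=(\ks+1/y(n))/d_n$. By \eqref{eq:kl}, $F_{\gamma_0}(z_n)\to p$, so $z_n\to F_{\gamma_0}^\leftarrow(p)$. As $n^{-1/2}=o(d_n)$, Theorem~\ref{theo1} gives
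\[
\kh=-1/y(n)+d_n(\max(Z_n,z_n)+o_P(1)).
\]
The point $-1/y(n)$ lies in $[k_-,k_+]$ and tends to $\gamma_0$. The claim follows, with $c_n$ the first coordinate of $\theta_n(-1/y(n))$.

In the setting of item 4, the block maxima can be represented as $y(1/T_i)$ with $T_1,\ldots,T_n$ i.i.d. standard exponential. Thus $Y_{\min}=y(1/(\log n+Z_n'))$ with $Z_n'\Rightarrow G_0$. The mean value theorem and $tV'(t)\sim a(t)$ give
\begin{equation}\label{eq:ku}
\ku=-1/y(1/\log n)-d_n'(Z_n'+o_P(1)).
\end{equation}
If $p<1$, then $\ks>0>\kl$ w.h.p. The two parts of Theorem~\ref{theo1} then combine into
\[
\kh=\min(\ks,\ku)+O_P(e_n),\qquad\widehat\theta_n=\theta_n(\kh)+O_P(\sqrt{e_n}).
\]
Since $\sqrt{e_n}=o(d_n')$, we conclude as in item 3.

For the last assertion, suppose first that $\bbP[\kl<\ks<\ku]\to1$. Then $\bbP[B_n]\to0$, by Theorem~\ref{theo1} if $\gamma_0<0$ and by \eqref{eq:ku} otherwise. So item 2 applies. In the opposite case, item 3 or item 4 applies along a subsequence. The limit there is non-degenerate and not normal, so the convergence of types theorem rules out asymptotic normality.
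\end{proof}

For the remaining theorems we need to locate $\theta_n^\ast$. Let $h_0$ denote the function $h$ at $\kappa=\gamma_0$.

\begin{lemma}\label{lem:bias}
Assume (H) with i.i.d. data. Suppose that $h_0(y(t))=\log t+A_n\varphi_n(t)$, where $A_n\to0$ and $\varphi_n(t)\to\varphi(\log t)$, with $\varphi(h)=(e^{\rho h}-1)/\rho$, $\rho\leq0$, or $\varphi(h)=h^2/2$. Suppose also that, for every $\varepsilon>0$, $|\varphi_n(t)|\leq C\max(t^\varepsilon,t^{-C})$ for $t\geq1/(2\log n)$. Then, with $\psi$ as in \eqref{eq:ibp},
\begin{align}
\xi_n(\gamma_0)-\xi_0&=A_n\big(I_{\xi\xi}^{-1}G_{\gamma_0}[s_\xi\psi]+o(1)\big)+O(n^{-3/4}),\label{eq:b1}\\
S_n(\gamma_0)&=A_n\big(G_{\gamma_0}[s^\perp\psi]+o(1)\big)-\tau_n+O(n^{-3/4}),\label{eq:b2}
\end{align}
where $0\leq\tau_n\leq C(r/n)^{1-g}$. If $g<1/2$, then $\ks$ is the projection on $[k_-,k_+]$ of
\begin{equation}\label{eq:b3}
\gamma_0+A_n\big(\iota^{-1}G_{\gamma_0}[s^\perp\psi]+o(1)\big)+o(n^{-1/2}).
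\end{equation}
\end{lemma}

\begin{proof}
Regard $s$ as a function of $h$. Let $t$ be a unit Fr\'echet variable and $\bar t$ its projection on $[5/(4\log n),n/r]$. Then $Y_1^\circ$ has the law of $y(\bar t)$, so
\[
\nabla\Lambda_n(\eta_0)=\bbE\big[s(\log\bar t+A_n\varphi_n(\bar t))\big].
\]
We have $|s|+|s'|\leq C(1+h^2)e^{gh}$ for $h\geq0$, and $|s|+|s'|\leq Ce^{-Ch}$ for $h\leq0$. If $\gamma_0\neq0$, then $|h_0(y(\bar t))-\log\bar t|\leq C+\varepsilon|\log\bar t|$ by \eqref{eq:exact}. If $\gamma_0=0$, then $h_0(y(\bar t))=y(\bar t)$ is controlled by \eqref{eq:ybound}. The mean value theorem, dominated convergence and \eqref{eq:ibp} therefore give
\[
\nabla\Lambda_n(\eta_0)=\bbE[s(\log\bar t)]+A_n\big(G_{\gamma_0}[s\psi]+o(1)\big).
\]
Now $\bbE[s(\log t)]=0$. Replacing $t$ by $\bar t$ changes this by $O(n^{-3/4})$, except for the term $\omega w=\omega(t^g-1)/g$ of \eqref{eq:sing} when $\gamma_0<0$. The upper truncation lowers the mean of that term by an amount $\tau_n\leq C(r/n)^{1-g}$. Taylor's formula in $\xi$ yields \eqref{eq:b1} and \eqref{eq:b2}, and $S_n'=-\iota+o(1)$ yields \eqref{eq:b3}.
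\end{proof}

Suppose that $\gamma_0\neq0$ and that \eqref{eq:so} holds. Then Lemma~\ref{lem:bias} applies with $A_n=A(m)$. Indeed, by \eqref{eq:exact} and the uniform inequality for extended regular variation (\cite{dHF06}, Theorem B.2.18),
\[
|\varphi_n(t)|\leq C\big(|(t^\rho-1)/\rho|+t^\rho\max(t^\varepsilon,t^{-\varepsilon})\big).
\]
Here $\psi=(\zeta_0-\zeta_{|\rho|})/|\rho|$, read as $-s_\beta$ if $\rho=0$. We claim that
\begin{equation}\label{eq:sign}
G_{\gamma_0}[s^\perp\psi]<0\qquad\mbox{if }\rho<0.
\end{equation}
Let $R(\log T)$ be the residual of the regression of $T^{|\rho|}$ on $1$ and $\log T$. By \eqref{eq:zeta} and \eqref{eq:gram}, the left side of \eqref{eq:sign} is a negative multiple of $G_{\gamma_0}[T^{\gamma_0}R(\log T)]$. The function $R$ is strictly convex and orthogonal to affine functions, so it has two zeros and the sign pattern $+,-,+$. Subtract from $z\mapsto e^{\gamma_0z}$ its affine interpolant at these zeros. This does not change the expectation and produces the same sign pattern. The expectation is therefore positive, which proves \eqref{eq:sign}.

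\begin{proof}[Proof of Theorem \ref{theo3}]
The three items cover all $\gamma_0\geq-1/2$. The first assertion follows from them and from item 1 of Theorem~\ref{theo2}.

\medskip\noindent{\bf Normal distribution.} We may assume that $F$ is standard. Take $a(t)=tV'(t)$ and $A(t)=ta'(t)/a(t)$, so that $A(t)=V(t)a(t)-1+1/t$. The expansion of Mills' ratio gives $a\sim1/V$ and $A\sim-1/V^2$, and $V(t)^2\sim2\log t$. We have
\[
y(t)-\log t=\int_1^t\Big(\frac{a(mz)}{a(m)}-1\Big)\frac{dz}z,\qquad\frac{a(mz)}{a(m)}=\exp\int_1^zA(mz')\frac{dz'}{z'}.
\]
Potter's bounds for $|A|$ give $|a(mz)/a(m)-1|\leq C|A(m)|\max(z^\varepsilon,z^{-\varepsilon})$. So Lemma~\ref{lem:bias} applies with $A_n=A(m)$, $\varphi(h)=h^2/2$ and $\psi=s_\kappa$. Together with \eqref{eq:kl}, it yields
\[
\ks=\max\Big(k_-,-\frac{1+o(1)}{2\log m}\Big),\qquad\kl=-\frac{1+o_P(1)}{2(\sqrt{1+c}-1)\log m},
\]
where $c$ is the limit of $\log n/\log m$. If $c<3$, then $\kl<\ks<0$ w.h.p., and item 2 of Theorem~\ref{theo2} applies. If $c>3$, item 3 applies with $p=0$, and $d_n(\log m)^2$ has a positive limit.

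\medskip\noindent{\bf Beta distribution.} As $z\downarrow0$,
\[
1-F(1-z)=Cz^{b_2}\Big(1-\frac{(b_1-1)b_2}{b_2+1}z+O(z^2)\Big).
\]
Inversion gives $a(t)=C't^{\gamma_0}(1+bt^{\gamma_0}+o(t^{\gamma_0}))$ with $b>0$. So \eqref{eq:so} holds with $\rho=\gamma_0$ and $A(t)=bt^{\gamma_0}$.

Let $b_2>2$. By \eqref{eq:b3} and \eqref{eq:sign}, there is $b'>0$ such that
\[
\gamma_0-\ks=\min\big(\gamma_0-k_-,\ (b'+o(1))m^{-g}+o(n^{-1/2})\big).
\]
By \eqref{eq:exact}, $n^g(\gamma_0-k_-)\to\infty$, and $n^g(\gamma_0-\kl)$ converges in law to $gT^g$ with $T$ standard exponential. Hence $\bbP[\kl<\ks]\to1$ if and only if $n/m\to0$, and Theorem~\ref{theo2} gives the claim.

Let $b_2=2$ and $n\geq m^2$. By \eqref{eq:b2} and \eqref{eq:sign}, $S_n(\gamma_0)\leq-cn^{-1/4}$. By Lemma~\ref{lem:env} and \eqref{eq:envup}, $J_n\leq n^\varepsilon$ on $K_n$. Also $\gamma_0-k_-\leq n^{-1/2+\varepsilon}$. Hence $S_n(k_-)<0$ and $\ks=k_-$. Since $\sqrt n\,d_n\to1/4$, Theorem~\ref{theo1} and \eqref{eq:kl} give
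\[
\sqrt n(\widehat\gamma_n-c_n)\Longrightarrow W^{(1)}+\chi(-1/2)Z/4,
\]
where $Z\sim G_{-1/2}$ is independent of $W^{(1)}$. By Cram\'er's decomposition theorem, this law is not normal.

\medskip\noindent{\bf Heavy tails.} Here \eqref{eq:so} holds with $\rho=-\gamma_0/2$ and $A(t)=-t^\rho/2$. By \eqref{eq:sign}, the point \eqref{eq:b3} exceeds $\gamma_0+c(\log n)^{-3\gamma_0/4}$, whereas $k_+-\gamma_0=O((\log n)^{-\gamma_0})$. Thus $\ks=k_+$. Item 4 of Theorem~\ref{theo2} applies with $p=0$ and $d_n'\sim\gamma_0^2(\log n)^{-1-\gamma_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo4}]
We first show that $\ks=\gamma_0+o(n^{-1/2})$. By \eqref{eq:b2}, $S_n(\gamma_0)\leq Cn^{-1/2}$. Since $S_n'\to-\infty$ uniformly, we get $\ks\leq\gamma_0+o(n^{-1/2})$. If $g>1/2$, then $\ks\geq k_-=\gamma_0-o(n^{-1/2})$. If $g=1/2$ and $\ks<\gamma_0$, then \eqref{eq:kkt} and \eqref{eq:b2} give
\[
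0\geq S_n(\ks)\geq-C\sqrt{r/n}+c\min(\gamma_0-\ks,n^{-1/2})\,J_n(\ks+n^{-1/2}),
\]
and \eqref{eq:r} yields $\gamma_0-\ks=o(n^{-1/2})$.

As $\kl\leq\gamma_0$, Theorem~\ref{theo1} now gives $\widehat\theta_n=\theta_n(\gamma_0)+W_n/\sqrt n+o_P(n^{-1/2})$. By \eqref{eq:b1} and \eqref{eq:reg}, the $\beta$ coordinate of $\xi_n(\gamma_0)$ is $1-A(m)\chi(-\rho)+o(n^{-1/2})$. The result follows from $\gamma=\kappa/\beta$.
\end{proof}

\appendix
\section*{Appendix: Proofs of Lemmas \ref{lem:tails} and \ref{lem:emp}}
We use the blocking technique of Leadbetter \cite{L83} and Berbee's coupling lemma \cite{B79}. The latter says that $k$ stretches of the sequence, separated by distances at least $l$, can be coupled with independent stretches having the same laws, so that all of them agree outside an event of probability at most $k\beta_X(l)$.

The quantity $1-F(V(z))$ is at most $1/(\vartheta z)$, and is equivalent to it as $z\to\infty$ by the first order condition. The definition of $\vartheta$ therefore gives
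\begin{equation}\label{eq:ei}
\bbP[M_j\leq V(z)]\to e^{-\tau}\quad\mbox{when }j\to\infty\mbox{ and }j/z\to\tau\in(0,\infty).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:tails}]
The first inequality is a union bound. For the uniform convergence, it suffices to consider sequences $t=t(n)$ that converge in $[0,\infty]$. A finite positive limit is covered by \eqref{eq:ei}. Put $P_j=\bbP[M_j\leq V(mt)]$ and $\nu=l(1-F(V(mt)))$. Note that $\nu\leq l/(\vartheta mt)\to0$.

\medskip\noindent{\bf Case $t\to\infty$.} Let $k=\lfloor t\rfloor\leq n$. Deleting the last $l$ observations in each of $k$ blocks gives
\[
|P_{km}-P_m^k|\leq2k\nu+k\beta_X(l)\to0.
\]
By \eqref{eq:ei}, $P_{km}\to e^{-1}$, so $k\log P_m\to-1$.

\medskip\noindent{\bf Case $t\to0$.} Let $j=\lfloor mt\rfloor$, so that $l/j\to0$. Let $p_k=P_{kj}$, with $p_0=1$. Then $p_1\to e^{-1}$. For $k\geq1$, delete the $l$ observations that follow time $kj$. This gives
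\[
p_{k+1}\leq p_k(p_1+\nu)+\beta_X(l).
\]
The probability of no exceedance up to time $(k-1)j$, together with an exceedance among the deleted observations, is at most $p_{k-1}\nu+\beta_X(l)$. Hence also
\[
p_{k+1}\geq p_kp_1-p_{k-1}\nu-2\beta_X(l).
\]
Suppose that $k\leq\frac52\log n$ and that $p_i\geq p_{i-1}/3$ for all $i\leq k$. Then $p_k\geq3^{-k}\geq n^{-3}$, and
\[
|p_{k+1}/p_k-p_1|\leq3\nu+2n^3\beta_X(l)\to0.
\]
Since $e^{-1}>1/3$, induction shows that $p_k=e^{-k(1+o(1))}$ uniformly for $k\leq\frac52\log n$. By monotonicity,
\begin{equation}\label{eq:low}
-\log P_{m'}\sim m'/(mt)\qquad\mbox{for }m/2\leq m'\leq m.
\end{equation}
This completes the proof of item 1.

\medskip
By \eqref{eq:ei}, $\bbP[Y_{\max}\leq y(nt)]\to e^{-1/t}$ for every $t>0$. This gives the limit of $Z_n$ and the bounds on $Y_{\max}$.

Every window of length $m$ contains a window of length $\lfloor2m/3\rfloor$ that starts at a multiple of $\lfloor m/3\rfloor$. There are $O(n)$ of the latter, so \eqref{eq:low} gives
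\[
\bbP[Y_{\min}\leq y(1/(2\log n))]\leq O(n)\,n^{-4/3+o(1)}\to0.
\]
Finally, by coupling, the maxima of the odd-numbered disjoint blocks may be taken independent. Each is at most $y(10/(9\log n))$ with probability $n^{-9/10+o(1)}$, so w.h.p. one of them is.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:emp}]
Write $\bbP_n[f]=n^{-1}\sum_{k=1}^nU_k$, where $U_k$ is the average of $f(Y_i)$ over the sampled indices $i$ in block $k$. The variable $U_k$ depends only on blocks $k$ and $k+1$, and $\Var U_k\leq\bbE[f(Y_1)^2]$. Within each residue class of $k$ modulo $3$, couple these pairs of blocks with independent copies. Let $\Omega_n$ be the event that all the couplings succeed. It does not depend on $f$ and has probability at least $1-n\beta_X(l)$. Item 1 follows by adding variances within each class.

Let $f$ be bounded and continuous. Maxima over adjacent intervals with lengths proportional to $m$ are asymptotically independent, as one sees by deleting $l$ observations between them. With \eqref{eq:ei}, this shows that $(Y_1,Y_{1+\lfloor\tau m\rfloor})$ converges in law to $(Z'_{\tau\wedge1},Z''_{\tau\wedge1})$. By bounded convergence,
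\[
\Var U_1+2\Cov(U_1,U_2)+2\Cov(U_1,U_3)\to\Sigma(f),
\]
while $\Cov(U_1,U_k)=O(\beta_X(l))$ for $k\geq4$.

Group the $U_k$ into $k_n$ runs of length $\lfloor n^{1/3}\rfloor$, with two omitted terms between consecutive runs. The $O(n^{2/3})$ omitted terms contribute $o_P(1)$ to $\bbG_n[f]$. For fixed $t>0$, w.h.p. none of their block maxima exceeds $y(nt)$. By coupling, the runs may be taken independent.

Let $Q$ be the contribution of one run to $\bbG_n[f]$, and let $E$ be the event that one of its block maxima exceeds $y(nt)$. Then $|Q|=O(n^{-1/6})$, $k_n\Var Q\to\Sigma(f)$ and $(1-\bbP[E])^{k_n}\to e^{-1/t}$. For real $z$,
\begin{align*}
\bbE\big[e^{\mathrm izQ}1_{E^c}\big]^{k_n}&=\Big(1-(1+o(1))\frac{z^2}2\Var Q-(1+o(1))\bbP[E]\Big)^{k_n}\\
&\longrightarrow e^{-z^2\Sigma(f)/2}\,e^{-1/t}.
\end{align*}
This is the joint convergence stated in item 2.
\end{proof}

\end{document}
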